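\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}

\title{\boldmath Non-Abelian Proca and Higgs Theories from the Spinning Worldline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We derive the non-Abelian Proca equation from the nilpotency of an $\mathcal{N}=2$ worldline BRST charge. This evades a no-go result of Carosi and Sachs, by letting the internal worldline fermion carry half of the gauge connection. When the mass is replaced by scalar fields, nilpotency becomes equivalent to the full field equations of any gauged sigma model with an invariant potential, including Yang-Mills-Higgs theory for every compact group and representation. We also prove a converse. For Hamiltonians given by a covariant wave operator plus a potential, with connections linear in the vector fields and scalar gradients, these are the only theories whose physical states define consistent deformations of their own background. Finally, we give an action for the non-Abelian Proca operators whose critical points are exactly the nilpotent ones.}

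\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Local supersymmetry on the worldline gives a first-quantised description of particles with spin \cite{Brink,Gershun}. In a background the BRST charge $Q$ of such a particle need not be nilpotent, and the obstruction can be a non-linear spacetime field equation. Dai, Huang and Siegel found the Yang-Mills equations in this way for $\mathcal{N}=2$ \cite{DHS}. Gravity was treated in \cite{BMS1,BMS2}, a background independent framework was set up in \cite{GMS}, and the relation to the Yang-Mills action was developed in \cite{Bonezzi,CremoniniSachs}.

Less is known about massive vectors. The free particle follows from dimensional reduction \cite{BBG}. Carosi and Sachs \cite{CS} added internal oscillators and obtained the Proca equation for the background from $Q^2=0$. Within their ansatz the field had to be Abelian and could not couple to a dilaton, and they proposed replacing the mass by a scalar field as a further problem. Later work placed the massive particle on curved spacetime \cite{Fecit} and in an electromagnetic background, which then obeys Maxwell's equations \cite{BFM}. To our knowledge, neither the non-Abelian Proca equation nor the field equations of a general Higgs sector have been obtained as nilpotency conditions.

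Here we obtain both. The extra ingredient is a connection for the internal fermions which differs from that of the vector states. We first find all nilpotent operators with two such connections, a matrix-valued mass and an arbitrary potential in the Hamiltonian. Among them is an operator whose nilpotency is equivalent to $D^\mu F_{\mu\nu}=m^2A_\nu$ for any compact gauge algebra. More generally there is one for every gauged sigma model with a potential, with Abelian factors and singlet scalars allowed.

Nilpotency alone turns out to be too weak to select these theories. We therefore add the requirement that physical states define consistent deformations of the background in which they propagate. We prove that this forces the Lie algebra, its action by isometries and the invariant potential.

Several ingredients are familiar from field theory. The linearised equations of a gauge theory are gauge invariant on shell; for Yang-Mills theory the resulting complex is studied in \cite{GSS}. Our Hamiltonians reproduce known background-gauge fluctuation operators \cite{Strassler,AJM}, and Strassler \cite{Strassler} already used such an operator on the worldline, for a Higgs field introduced by dimensional reduction. Gauge structure has also been derived from tree unitarity \cite{LS,CLT} and from deformations of a spacetime action \cite{BBHJLR}. What we add is the equivalence with worldline nilpotency, and a uniqueness proof which assumes neither an action nor a gauge algebra.

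Section \ref{sec:review} recalls the massive worldline, and section \ref{sec:general} solves the nilpotency condition. Non-Abelian Proca theory is derived in section \ref{sec:proca} and scalars are included in section \ref{sec:scalars}. Section \ref{sec:unique} proves uniqueness, section \ref{sec:action} discusses the action, and we conclude in section \ref{sec:conclusions}.

\section{Short review of the massive worldline}
\label{sec:review}

We work in Minkowski space of dimension $d\geq2$, with mostly plus signature. The matter oscillators of \cite{CS} obey
\begin{equation}
\{\bar\theta_\mu,\theta^\nu\}=\delta_\mu^\nu\,,\qquad [\bar\alpha_a,\alpha^b]=\delta_a^b\,,\qquad \{\bar\psi_i,\psi^j\}=\delta_i^j\,,
\end{equation}
where we allow $a$ and $i$ to have different ranges. States are polynomials in $\theta,\alpha,\psi$ and the ghosts $c,\gamma,\beta$, with smooth functions of $x$ as coefficients. With $b=\partial_c$ and $\bar\gamma=-\partial_\beta$, the BRST charge is
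\begin{equation}\label{Q}
Q=cH+\bar\gamma q+\gamma\bar q+\gamma\bar\gamma b\,.
\end{equation}
We take $H$ to be formally self-adjoint and $\bar q=q^\dagger$, both free of ghosts. As in \cite{DHS,CS}, nilpotency is required on the space $\cV_0$ of fixed $R$-charge,
\begin{equation}
N_\theta+N_\psi+N_\gamma+N_\beta=1\,.
\end{equation}

Let $W$ be the space of polynomials in $\alpha$, and $S$ the space of polynomials in $\alpha$ and $\psi$ which are linear in $\psi$. Only their hermitian structure will matter, so we may also take $W$ and $S$ to be arbitrary finite-dimensional hermitian spaces. This case is realised at level $N_\alpha+N_\psi=1$, where every linear map among them is a bilinear in the oscillators.

Let $\epsilon$ denote a $W$-valued function and let $u=\theta^\mu a_\mu+\chi\equiv(a_\mu,\chi)$, with $a_\mu$ valued in $W$ and $\chi$ in $S$. Write $H_0$ and $H_1$ for the restrictions of $H$ to these two types of states. Then $Q$ acts on $\cV_0$ as
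\begin{equation}\label{Qaction}
\begin{aligned}
Q(\beta\epsilon)&=c\beta H_0\epsilon-q\epsilon\,, & Qu&=cH_1u+\gamma\bar qu\,, & Q(\gamma\epsilon)&=c\gamma H_0\epsilon\,,\\
Q(c\beta\epsilon)&=cq\epsilon-\gamma\epsilon\,, & Q(cu)&=-c\gamma\bar qu\,, & Q(c\gamma\epsilon)&=0\,.
\end{aligned}
\end{equation}
Since $Q^2(c\beta\epsilon)=-c\gamma(H_0+\bar qq)\epsilon$, nilpotency requires $H_0=-\bar qq$. With this choice the only non-vanishing components of $Q^2$ are
\begin{equation}\label{Qsq}
Q^2(\beta\epsilon)=-c\,\cK q\epsilon\,,\qquad Q^2u=-c\gamma\,\bar q\cK u\,,\qquad \cK\equiv H_1+q\bar q\,.
\end{equation}
These are adjoint to each other, so the remaining condition is $\cK q=0$.

The operator $\cK$ is the kinetic operator of the particle. Indeed, a ghost number zero state $u+c\beta f$ is closed precisely when $f=\bar qu$ and $\cK u=0$. Exact states have $u=q\epsilon$.

\section{Coupling to general background fields}
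\label{sec:general}

\subsection{Nilpotency}

Let $\cA_\mu$ and $\cB_\mu$ be anti-hermitian connections on $W$ and $S$, and let $M(x):W\to S$ be linear. We write $D_\mu$ for all the induced covariant derivatives and $\cF_{\mu\nu}$ for the curvature of $\cA$. In particular,
\begin{equation}
D_\mu M=\partial_\mu M+\cB_\mu M-M\cA_\mu\,.
\end{equation}
After absorbing constant phases into $\theta$ and $\psi$, the supercharges are
\begin{equation}
q\epsilon=(D_\mu\epsilon,\,-M\epsilon)\,,\qquad \bar q(a,\chi)=-D^\mu a_\mu-M^\dagger\chi\,,
\end{equation}
so that $H_0=D^2-M^\dagger M$. For $H_1$ we take $D^2$ plus the most general hermitian potential,
\begin{equation}\label{H1}
H_1(a,\chi)=\big(D^2a_\nu+X_{\nu\mu}a^\mu+Y_\nu^\dagger\chi\,,\;\; D^2\chi+Y^\mu a_\mu-(MM^\dagger+U)\chi\big)\,,
\end{equation}
with $X_{\nu\mu}^\dagger=X_{\mu\nu}$ and $U^\dagger=U$. Using
\begin{equation}\label{comm}
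D^2D_\nu\epsilon-D_\nu D^2\epsilon=2\cF_{\mu\nu}D^\mu\epsilon+(D^\mu\cF_{\mu\nu})\epsilon\,,
\end{equation}
the vector and scalar components of $\cK q\epsilon=(H_1q-qH_0)\epsilon$ are
\begin{subequations}
\begin{align}
&\big(2\cF_{\mu\nu}+X_{\nu\mu}+\eta_{\mu\nu}M^\dagger M\big)D^\mu\epsilon+\big(D^\mu\cF_{\mu\nu}-Y_\nu^\dagger M+D_\nu(M^\dagger M)\big)\epsilon\,,\\
&\big(Y^\mu-2D^\mu M\big)D_\mu\epsilon-\big(D^2M-UM\big)\epsilon\,.
\end{align}
\end{subequations}
At any point $\epsilon$ and $D_\mu\epsilon$ are independent. The coefficients of $D_\mu\epsilon$ fix the non-minimal couplings,
\begin{equation}\label{XY}
X_{\nu\mu}=2\cF_{\nu\mu}-\eta_{\nu\mu}M^\dagger M\,,\qquad Y_\mu=2D_\mu M\,,
\end{equation}
which we adopt from now on. What is left is $\cK q\epsilon=(\cE_\nu\epsilon,-\cE\epsilon)$, where
\begin{subequations}\label{master}
\begin{align}
\cE_\nu&=D^\mu\cF_{\mu\nu}+M^\dagger D_\nu M-(D_\nu M)^\dagger M\,,\\
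\cE&=D^2M-UM\,.
\end{align}
\end{subequations}
Thus \emph{$Q$ is nilpotent on $\cV_0$ if and only if $H_0=-\bar qq$, eq.~\eqref{XY} holds and $\cE_\nu=\cE=0$.} The operator is specified by the data $(\cA,\cB,M,U)$.

The real Abelian operator of \cite{CS} is a special case. For one pair of oscillators it has $\cA_\mu=\cB_\mu=iB_\mu(\alpha+\bar\alpha)$, $M=m\psi\bar\alpha$ and $U=0$. Then $D_\mu M=-imB_\mu\psi$, and
\begin{equation}
\cE_\nu=i(\alpha+\bar\alpha)\big(\partial^\mu(\partial_\mu B_\nu-\partial_\nu B_\mu)-m^2B_\nu\big)\,,\qquad \cE=-im\psi\,\partial^\mu B_\mu\,.
\end{equation}
For non-commuting $B_\mu$, terms of higher order in $\alpha$ appear and cannot be cancelled. This is the no-go of \cite{CS}.

\subsection{Linearised theory}

Inserting \eqref{XY} in $\cK=H_1+q\bar q$, and using $D_\nu D^\mu a_\mu=D^\mu D_\nu a_\mu+\cF_{\nu\mu}a^\mu$, we find the vector and scalar components
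\begin{subequations}\label{K}
\begin{align}
\cK(a,\chi)_\nu&=D^\mu(D_\mu a_\nu-D_\nu a_\mu)+\cF_{\nu\mu}a^\mu-M^\dagger(D_\nu\chi+Ma_\nu)+(D_\nu M)^\dagger\chi\,,\label{Kv}\\
\cK(a,\chi)_S&=D^\mu(D_\mu\chi+Ma_\mu)+(D^\mu M)a_\mu-U\chi\,.\label{Ks}
\end{align}
\end{subequations}

For finite-dimensional $W$ and $S$, the oscillator form of the constraints is
\begin{equation}\label{osc}
\begin{aligned}
D_\mu&=\partial_\mu+\alpha\cA_\mu\bar\alpha+\psi\cB_\mu\bar\psi\,,\qquad q=\theta^\mu D_\mu-\psi M\bar\alpha\,,\\
H&=D^2+2\theta^\mu\bar\theta^\nu\,\alpha\cF_{\mu\nu}\bar\alpha-\alpha M^\dagger M\bar\alpha-\psi(MM^\dagger+U)\bar\psi\\
&\quad+2\psi(D_\mu M)\bar\alpha\,\bar\theta^\mu+2\theta^\mu\alpha(D_\mu M)^\dagger\bar\psi\,.
\end{aligned}
\end{equation}
The restriction to level one can then be dropped. On the full Fock space, \eqref{osc} has the form \eqref{H1} with mass $\tilde M=\psi M\bar\alpha$ and $\tilde U=\psi U\bar\psi+\tilde M^\dagger\tilde M$. Since $\tilde M^2=0$, the obstructions are $\alpha\cE_\nu\bar\alpha$ and $\psi\cE\bar\alpha$. Nilpotency at level one is therefore equivalent to nilpotency at all levels.

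\section{Non-Abelian Proca theory}
\label{sec:proca}

Let $A_\mu$ take values in a compact Lie algebra $\g$, viewed in a faithful unitary representation $W$, and let $F_{\mu\nu}$ be its field strength. For $m\neq0$ we choose
\begin{equation}\label{procadata}
S=W\,,\qquad M=m\,,\qquad \cA_\mu=A_\mu\,,\qquad \cB_\mu=\tfrac12A_\mu\,,\qquad U=\tfrac14A^\mu A_\mu\,.
\end{equation}
If $W$ is treated as a Chan-Paton space, this needs a single fermion $\psi$ and no bosonic oscillators:
\begin{equation}\label{procaop}
\begin{aligned}
D_\mu&=\partial_\mu+A_\mu\big(1-\tfrac12\psi\bar\psi\big)\,,\qquad q=\theta^\mu D_\mu-m\psi\,,\\
H&=D^2-m^2+2F_{\mu\nu}\theta^\mu\bar\theta^\nu+mA_\mu(\theta^\mu\bar\psi-\psi\bar\theta^\mu)-\tfrac14A^\mu A_\mu\,\psi\bar\psi\,.
\end{aligned}
\end{equation}
Although $M$ is constant, it is not covariantly constant:
\begin{equation}
D_\mu M=-\frac m2A_\mu\,,\qquad D^2M=-\frac m2\,\partial^\mu A_\mu+\frac m4A^\mu A_\mu\,.
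\end{equation}
Eq.~\eqref{master} then gives
\begin{equation}\label{proca}
\cE_\nu=D^\mu F_{\mu\nu}-m^2A_\nu\,,\qquad \cE=-\frac m2\,\partial^\mu A_\mu\,.
\end{equation}
The identity $D^\nu\cE_\nu=-m^2\partial^\nu A_\nu$ shows that the second equation follows from the first. Hence \emph{the operator \eqref{procaop} is nilpotent if and only if $A$ solves the non-Abelian Proca equation $D^\mu F_{\mu\nu}=m^2A_\nu$.}

The same operator in the adjoint representation describes the fluctuations of this background. Adding the exact state $q(\chi/m)$ sets $\chi=0$ and uses up the gauge freedom. Eq.~\eqref{K} reduces to
\begin{equation}
\cK(a,0)=\big(D^\mu(D_\mu a_\nu-D_\nu a_\mu)+[F_{\nu\mu},a^\mu]-m^2a_\nu\,,\;\; m\,\partial^\mu a_\mu\big)\,.
\end{equation}
The cohomology at ghost number zero is thus the space of complex solutions of the linearised Proca equations, around every solution $A$.

The construction also admits a metric $g$ and a dilaton $\sigma$. Define adjoints with the measure $e^{2\sigma}\sqrt{-g}$, and replace every divergence, including the one in $D^2$, by $e^{-2\sigma}D^\mu e^{2\sigma}$. The right-hand side of \eqref{comm} acquires the term $(R_{\nu\mu}-2\nabla_\nu\nabla_\mu\sigma)D^\mu\epsilon$, which is cancelled by a shift of $X_{\nu\mu}$. Nothing else in the derivation changes, and nilpotency becomes $D^\mu(e^{2\sigma}F_{\mu\nu})=m^2e^{2\sigma}A_\nu$. As in the massless case \cite{GMS}, $g$ and $\sigma$ stay off shell. So the dilaton obstruction of \cite{CS} is also specific to their ansatz.

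Nilpotency does not fix the factor $\frac12$ in \eqref{procadata}. The choice $\cB_\mu=(1-s)A_\mu$, $U=s^2A^\mu A_\mu$ leads to $D^\mu F_{\mu\nu}=2sm^2A_\nu$, while the free particle still has mass $m$. Only for $s=\frac12$ do the particle and the background belong to the same theory. We turn this observation into a general criterion in section \ref{sec:unique}.

\section{Coupling to scalars}
\label{sec:scalars}

\subsection{Gauged sigma models}
\label{sec:sigma}

Let $\g$ have a positive invariant inner product $\langle\,,\rangle$, which contains the gauge couplings. Let it act on a Riemannian manifold $(\Sigma,h)$ by Killing vectors $K(\epsilon)$ with
\begin{equation}\label{closure}
[K(\epsilon),K(\epsilon')]=-K([\epsilon,\epsilon'])\,,
\end{equation}
and let $V$ be an invariant function on $\Sigma$. For a scalar field $\phi$ with values in $\Sigma$ we define
\begin{equation}
v_\mu=\partial_\mu\phi+K(A_\mu)\,,\qquad \tau(\epsilon)\chi=\nabla_\chi K(\epsilon)\,,\qquad D_\mu\chi=\nabla_\mu\chi+\tau(A_\mu)\chi\,.
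\end{equation}
Here $\nabla$ is the Levi-Civita connection and $\chi$ is a section of $\phi^*T\Sigma$. The Killing equation says that $\tau(\epsilon)$ is antisymmetric.

We take $W=\g$ and $S=\phi^*T\Sigma$, both complexified, with $\cA_\mu=\ad A_\mu$ and with the connection just defined on $S$. The remaining data are
\begin{equation}\label{sigmadata}
M\epsilon=K(\epsilon)\,,\qquad U\chi=\nabla_\chi\grad V+R(v^\mu,\chi)v_\mu\,,
\end{equation}
where $R(\xi,\xi')=[\nabla_\xi,\nabla_{\xi'}]-\nabla_{[\xi,\xi']}$. We call this the \emph{physical block}. Our aim is to recover the field equations $E_\nu=E=0$ of the Lagrangian $-\frac14\langle F_{\mu\nu},F^{\mu\nu}\rangle-\frac12h(v_\mu,v^\mu)-V$, where
\begin{equation}\label{eom}
E_\nu=D^\mu F_{\mu\nu}-j_\nu\,,\qquad j_\nu=M^\dagger v_\nu\,,\qquad E=D^\mu v_\mu-\grad V\,.
\end{equation}

We need two standard facts. First, a Killing vector obeys $\nabla_\xi\tau(\epsilon)=R(\xi,K(\epsilon))$. Second, an equivariant tensor $T$ on $\Sigma$, such as $M$ or $\tau$, obeys $\nabla_{K(\epsilon)}T=(\tau(\epsilon)+\ad\epsilon)\cdot T$, and therefore $D_\mu T=\nabla_{v_\mu}T$. Together they give
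\begin{equation}\label{DM}
(D_\mu M)\epsilon=\tau(\epsilon)v_\mu\,,\qquad (D^2M)\epsilon=\tau(\epsilon)D^\mu v_\mu+R(v^\mu,K(\epsilon))v_\mu\,.
\end{equation}
By the antisymmetry of $\tau$ and \eqref{closure},
\begin{equation}
\begin{aligned}
\big\langle\epsilon',\big(M^\dagger D_\nu M-(D_\nu M)^\dagger M\big)\epsilon\big\rangle&=h\big(v_\nu,\tau(\epsilon')K(\epsilon)-\tau(\epsilon)K(\epsilon')\big)\\
&=-\langle j_\nu,[\epsilon,\epsilon']\rangle=-\langle\epsilon',[j_\nu,\epsilon]\rangle\,.
\end{aligned}
\end{equation}
Invariance of $V$ gives $\nabla_{K(\epsilon)}\grad V=\tau(\epsilon)\grad V$. The curvature terms cancel between $D^2M$ and $UM$, and we arrive at
\begin{equation}\label{sigmaE}
\cE_\nu\epsilon=[E_\nu,\epsilon]\,,\qquad \cE\epsilon=\tau(\epsilon)E\,.
\end{equation}

Next we compare $\cK$ with the linearised field equations. Let $\delta A=a$ and $\delta\phi=\chi$, and let $\delta$ act covariantly on tangent indices. For any section $w$ of $\phi^*T\Sigma$,
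\begin{equation}
\delta v_\mu=D_\mu\chi+Ma_\mu\,,\qquad \delta(D_\mu w)=D_\mu\delta w+\tau(a_\mu)w+R(\chi,v_\mu)w\,.
\end{equation}
Moreover $(\delta M)^\dagger v_\nu=-(D_\nu M)^\dagger\chi$, because $h(\tau(\epsilon)\chi,v_\nu)=-h(\chi,\tau(\epsilon)v_\nu)$. Inserting these relations in the variation of \eqref{eom} and using \eqref{DM} reproduces \eqref{K} term by term:
\begin{equation}\label{lin}
\delta(E_\nu,E)=\cK(a,\chi)\,.
\end{equation}
On a solution, the cohomology at ghost number zero therefore consists of the linearised solutions modulo the gauge transformations $(D_\mu\epsilon,-K(\epsilon))$.

For $\Sigma=\mathbb{R}^k$ and $K(\epsilon)=\epsilon^aT_a\phi$ we obtain Yang-Mills-Higgs theory. Then $\tau(\epsilon)=\epsilon^aT_a$, $U=V''$, and the mass term of \cite{CS} becomes $\psi^i(T_a\phi)_i\bar\alpha^a$.

If $\Sigma$ is the group manifold with metric $m^2\langle\,,\rangle$ and $V=0$, we obtain the non-Abelian St\"uckelberg model \cite{KG}. In the frame of the Killing vectors $\tau(\epsilon)=\frac12\ad\epsilon$, and in the gauge $\phi=1$ the curvature term is $\frac14(\ad A)^2$. This recovers \eqref{procadata} in the adjoint representation. The factor $\frac12$ is the Levi-Civita connection of the group.

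\subsection{Abelian factors and singlets}
\label{sec:spectator}

By \eqref{sigmaE}, nilpotency of the physical block is equivalent to $E_\nu=E=0$ when $\g$ has no centre and the $\tau(\epsilon)$ have no common kernel. Otherwise some equations can be missed. In the electroweak theory, for example, it is the hypercharge equation. We repair this by adding a \emph{spectator block}, modelled on section \ref{sec:proca}.

Choose a faithful unitary representation $\rho$ of $\g$ on $W'$ and a constant $m\neq0$. Let $S'=W'\oplus(W'\otimes\phi^*T\Sigma)$ and $\cA'_\mu=\rho(A_\mu)$. On $S'$ we use the natural gauge covariant connection, shifted by an anti-hermitian matrix $P_\mu$:
\begin{equation}
M'=\begin{pmatrix}m\\0\end{pmatrix},\qquad
P_\mu=\frac1m\begin{pmatrix}-\frac{1}{2m}\rho(j_\mu)&-v_\mu^\dagger\\ v_\mu&0\end{pmatrix},\qquad
U'=\frac1m\begin{pmatrix}u_1&u_2^\dagger\\u_2&0\end{pmatrix}.
\end{equation}
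Here a tangent vector $\xi$ stands for the map $w\mapsto w\otimes\xi$, and
\begin{equation}
u_1=\frac{\rho(j^\mu)\rho(j_\mu)}{4m^3}-\frac{h(v^\mu,v_\mu)}{m}\,,\qquad u_2=\grad V-\frac{v^\mu\rho(j_\mu)}{2m^2}\,.
\end{equation}
We find
\begin{equation}
D_\mu M'=\begin{pmatrix}-\frac1{2m}\rho(j_\mu)\\v_\mu\end{pmatrix},\qquad
D^2M'=\begin{pmatrix}-\frac1{2m}\rho(D^\mu j_\mu)+u_1\\ E+u_2\end{pmatrix}.
\end{equation}
Since $h(\tau(\epsilon)v^\mu,v_\mu)=0$ and $M^\dagger\grad V=0$, we have
\begin{equation}\label{div}
D^\mu j_\mu=M^\dagger D^\mu v_\mu=M^\dagger E\,.
\end{equation}
The obstructions \eqref{master} of this block are therefore
\begin{equation}\label{specE}
\cE'_\nu=\rho(E_\nu)\,,\qquad \cE'=\begin{pmatrix}-\frac1{2m}\rho(M^\dagger E)\\E\end{pmatrix}.
\end{equation}
Combining \eqref{sigmaE}, \eqref{lin} and \eqref{specE}, we conclude that \emph{for every gauged sigma model with an invariant potential, the direct sum of the two blocks is nilpotent if and only if all the field equations hold. The cohomology of the physical block at ghost number zero is the linearised theory.} This includes the full bosonic sector of the Standard Model.

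\section{Uniqueness}
\label{sec:unique}

So far the couplings were chosen with a field theory in mind. We now show that the worldline itself enforces them, whatever spectator block is used.

\subsection{Self-consistent models}

Let $A_\mu$ take values in Euclidean $\mathbb{R}^n$, with orthonormal basis $e_a$, and let $\phi$ take values in a Riemannian manifold $(\Sigma,h)$. We work locally on $\Sigma$. No Lie bracket, isometry or action is assumed. A \emph{model} is a family of operators as in section \ref{sec:general}, on finite-dimensional spaces, with smooth data
\begin{equation}\label{class}
\begin{aligned}
\hat\cA_\mu&=\hat t_a(\phi)A^a_\mu+\hat\omega_i(\phi)\partial_\mu\phi^i\,, &\qquad \hat M&=\hat M(\phi)\,,\\
\hat\cB_\mu&=\hat\tau_a(\phi)A^a_\mu+\hat\Gamma_i(\phi)\partial_\mu\phi^i\,, &\qquad \hat U&=\hat U(\phi,\partial\phi,A)\,.
\end{aligned}
\end{equation}
It is the direct sum of an arbitrary, possibly empty, spectator block and a physical block. The latter has real coefficients, with $W=\mathbb{R}^n$ and $S=\phi^*T\Sigma$ before complexification. Hats refer to the sum and unhatted symbols to the physical block.

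A real state $(a,\chi)$ of the physical block can be read as a variation $(\delta A,\delta\phi)$ of the background. The resulting $\delta Q$ is its vertex operator. The quantities \eqref{master} and \eqref{K} at a point depend only on 2-jets, that is, on the values of the fields and of their first two derivatives. We call a model \emph{self-consistent} if the following conditions hold at every point.
\begin{enumerate}
\item[(a)] The operator detects every field. The matrices $\hat t_a$ are linearly independent over $\mathbb{R}$, and so are the maps $\hat M_{;i}=\partial_i\hat M+\hat\Gamma_i\hat M-\hat M\hat\omega_i$.
\item[(b)] Nilpotency restricts only second derivatives. Every 1-jet of $(A,\phi)$ extends to a 2-jet with $\hat\cE_\nu=\hat\cE=0$. We call such a 2-jet on shell.
\item[(c)] Physical states have closed vertex operators. On shell, every 2-jet of $(a,\chi)$ with $\cK(a,\chi)=0$ obeys $\delta\hat\cE_\nu=\delta\hat\cE=0$.
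\end{enumerate}
The last condition is the pointwise form of $\{Q,\delta Q\}=0$.

The operators of section \ref{sec:scalars} are self-consistent. Their spectator block ensures (a), eq.~\eqref{eom} can always be solved for second derivatives, and (c) follows from \eqref{lin}. The converse is the following statement.

\medskip
\emph{In every self-consistent model, $\mathbb{R}^n$ is a Lie algebra with invariant inner product. It acts on $\Sigma$ by isometries and preserves a locally defined potential $V$. The physical block is that of section \ref{sec:sigma}, and $Q^2=0$ is equivalent to the field equations \eqref{eom}.}

\subsection{Derivation}

\paragraph{The connection on $\hat W$.} A variation $\delta\phi=\chi$ gives $\delta\hat\cA_\mu=D_\mu(\hat\omega_i\chi^i)+C_\mu(\chi)$, where
\begin{equation}
C_\mu(\chi)=\chi^i\Big[\big(\partial_i\hat t_a+[\hat\omega_i,\hat t_a]\big)A^a_\mu+\big(\partial_i\hat\omega_j-\partial_j\hat\omega_i+[\hat\omega_i,\hat\omega_j]\big)\partial_\mu\phi^j\Big]\,.
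\end{equation}
Take $a=0$, and let $\chi$ and $\partial\chi$ vanish at the point. Let $\partial_\mu\partial_\nu\chi=s_{\mu\nu}\xi$ there, with $s$ symmetric, traceless and invertible. Then $\cK(0,\chi)=0$.

The first term in $\delta\hat\cA_\mu$ is a gauge transformation whose parameter vanishes at the point, so it does not change $D^\mu\hat\cF_{\mu\nu}$ there. The other terms in $\hat\cE_\nu$ depend only on the 1-jet. Hence $\delta\hat\cE_\nu=-s^\mu{}_\nu C_\mu(\xi)$. By (b) and (c), $C_\mu$ vanishes for all $A$ and $\partial\phi$. Thus $\hat\omega$ is flat and $\hat t_a$ is covariantly constant.

For computing $\hat\cE_\nu$ and $\hat\cE$ we may therefore use a $\phi$-dependent unitary frame in which $\hat\omega=0$ and $\hat t_a$ is constant. Their vanishing, and the vanishing of their on-shell variations, are independent of this frame. The operator $\cK$ is always taken in the original frame.

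\paragraph{The background equations.} In the new frame $\hat\cA_\mu=\hat t(A_\mu)$, and the second derivative terms in $\hat\cE_\nu$ lie in the image of $\hat t$. By (b), so does the rest of $\hat\cE_\nu$, for every 1-jet. In particular this holds for the part linear in $\partial A$,
\begin{equation}\label{YMlin}
2[\hat\cA^\mu,\partial_\mu\hat\cA_\nu]-[\hat\cA^\mu,\partial_\nu\hat\cA_\mu]-[\hat\cA_\nu,\partial^\mu\hat\cA_\mu]\,.
\end{equation}
If only $A_1$ and $\partial_1A_0$ are non-zero, its $\nu=0$ component is $2[\hat t(A_1),\hat t(\partial_1A_0)]$. So the image of $\hat t$ is closed under commutators. By (a) this defines a Lie bracket on $\mathbb{R}^n$, and with it a field strength $F_{\mu\nu}$.

The term $\hat M^\dagger D_\nu\hat M-(D_\nu\hat M)^\dagger\hat M$ is linear in $\partial_\nu\phi$ and $A_\nu$. It must lie in the image of $\hat t$ as well, and we write it as $-\hat t(j_\nu)$. Similarly, $\hat\cE$ is the sum of $\hat M_{;i}\Box\phi^i$, a term linear in $\partial^\mu A_\mu$ and a function of $(\phi,\partial\phi,A)$. By (b), all three lie in the real span of the $\hat M_{;i}$. Using (a) we obtain $\hat\cE_\nu=\hat t(E_\nu)$ and $\hat\cE=\hat M_{;i}E^i$, where
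\begin{subequations}\label{Egen}
\begin{align}
E_\nu&=D^\mu F_{\mu\nu}-j_\nu\,,\qquad j_\nu=k(\phi)\partial_\nu\phi+\ell(\phi)A_\nu\,,\\
E&=\Box\phi+L(\phi)\,\partial^\mu A_\mu+G(\phi,\partial\phi,A)\,.
\end{align}
\end{subequations}
Here $k,\ell,L,G$ are smooth and so far unknown. Nilpotency is equivalent to $E_\nu=E=0$.

\paragraph{Comparison with $\cK$.} On shell, (a) and (c) say that $\delta(E_\nu,E)$ vanishes on the kernel of $\cK$. Both operators have the second order part $(\Box a_\nu-\partial_\nu\partial^\mu a_\mu,\Box\chi)$, so their difference depends only on the 1-jet of $(a,\chi)$. For $d\geq2$ this second order part can take any value. Every 1-jet therefore extends to an element of the kernel of $\cK$, and
\begin{equation}\label{match}
\delta(E_\nu,E)=\cK(a,\chi)\qquad\text{on shell, for all }(a,\chi)\,.
\end{equation}
By (b), the values of $\phi$, $\partial\phi$ and $A$ in this identity are arbitrary.

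The terms with one derivative of $a$ in \eqref{Kv} are $2\cA^\mu\partial_\mu a_\nu-\cA^\mu\partial_\nu a_\mu-\cA_\nu\partial^\mu a_\mu$. Those in $\delta E_\nu$ are the same with $\ad A$ in place of $\cA$. Hence $\cA_\mu=\ad A_\mu$. As $\cA_\mu$ is antisymmetric, the inner product is invariant. The terms in $\partial\chi$ and in undifferentiated $a$ then give $k=M^\dagger$ and $\ell=M^\dagger M$. With $K(\epsilon)\equiv M\epsilon$ and $v_\nu\equiv\partial_\nu\phi+K(A_\nu)$, this means $j_\nu=M^\dagger v_\nu$.

Write $K_a=K(e_a)$, and let $\nabla$ be the metric connection defined by $\Gamma$. Comparing the terms in $\partial a$, $\partial\chi$ and $a$ in the scalar equation \eqref{Ks} gives $L=M$ and
\begin{subequations}
\begin{align}
\frac{\partial G^i}{\partial(\partial_\mu\phi^j)}&=2(\Gamma_k)^i{}_j\,\partial^\mu\phi^k+2(\tau_a)^i{}_j\,A^{a\mu}\,,\\
\frac{\partial G}{\partial A^a_\mu}&=2\nabla^\mu K_a+2\tau(A^\mu)K_a-K([A^\mu,e_a])\,.
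\end{align}
\end{subequations}
The mixed second derivatives of $G$ must agree. The three possible pairs of variables give
\begin{equation}
(\Gamma_k)^i{}_j=(\Gamma_j)^i{}_k\,,\qquad (\tau_a)^i{}_j=\nabla_jK_a^i\,,\qquad \tau_bK_a-\tau_aK_b=-K([e_a,e_b])\,.
\end{equation}
The first relation makes $\nabla$ torsion free, so it is the Levi-Civita connection. The second is the Killing equation, since $\tau_a$ is antisymmetric. The third is then \eqref{closure}.

\paragraph{The potential.} We now have an isometric action, and can apply \eqref{lin} with $V=0$. It shows that $D^\mu v_\mu$ has the same derivatives as $E$ with respect to $\partial\partial\phi$, $\partial A$, $\partial\phi$ and $A$. Hence $E=D^\mu v_\mu-\zeta(\phi)$ for some vector field $\zeta$. On shell the covariant and ordinary variations of $E$ coincide, so the remaining terms of \eqref{match} give
\begin{equation}
U\chi=\nabla_\chi\zeta+R(v^\mu,\chi)v_\mu\,.
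\end{equation}
Both $U$ and the curvature term are symmetric. So is $\nabla\zeta$, and locally $\zeta=\grad V$.

Finally, the hermiticity of $\hat U$ implies the identity
\begin{equation}
D^\nu\big(\hat M^\dagger D_\nu\hat M-(D_\nu\hat M)^\dagger\hat M\big)=\hat M^\dagger\hat\cE-\hat\cE^\dagger\hat M\,,
\end{equation}
which involves only 2-jets. On shell it gives $D^\nu j_\nu=0$. The first equality in \eqref{div} uses only the Killing equation, so $0=M^\dagger D^\nu v_\nu=M^\dagger\grad V$. Thus $V$ is invariant, which completes the proof.

\subsection{The no-go revisited}

The classification shows what remains of the no-go of \cite{CS}. Consider a self-consistent model without physical scalars, meaning that $M$ is onto. Suppose that $U$ depends only on $\phi$, so that there is no coupling like the last term of \eqref{procaop}. Then $R(\xi,\chi)\xi=0$ for all $\xi$ and $\chi$, and $\Sigma$ is flat.

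Locally the $K_a$ now generate Euclidean motions of $\mathbb{R}^k$ with an open orbit. The ideal $[\g,\g]$ generates a compact group, whose fixed points form a non-empty affine subspace preserved by all of $\g$. The distance to this subspace is constant on the open orbit, so the subspace is all of $\mathbb{R}^k$. Hence $M$ vanishes on $[\g,\g]$, and only Abelian vectors are massive.

In a self-consistent model, a non-Abelian mass therefore requires either physical Higgs scalars or the curvature coupling in $U$. This is the worldline counterpart of the conclusion of \cite{LS,CLT}.

\section{Spacetime action}
\label{sec:action}

The cubic action of \cite{CS} was restricted to Abelian fields, and its equations are in general weaker than nilpotency. For massless fields, the Yang-Mills action has been recovered from vertex operators \cite{Bonezzi} and from supermoduli space \cite{CremoniniSachs}. Here we use the homotopy formula of the calculus of variations \cite{Olver}.

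Let $W$ and $S$ be finite-dimensional, and let $e$ run over a constant orthonormal basis of $W$. The BV pairing matches $u$ with $cu'$ through $\langle u|cu'\rangle=\int(a^{\mu\dagger}a'_\mu+\chi^\dagger\chi')$, and states $c\beta f$ with states $\gamma\epsilon$. On the operators of section \ref{sec:general} we define a one-form, for compactly supported variations, by
\begin{equation}
\Theta=\operatorname{Re}\sum_e\big\langle\delta Q\,\beta e\,\big|\,(1+N_\psi)\,Q^2\beta e\big\rangle=\operatorname{Re}\int d^dx\,\tr\big(\delta\cA^{\nu\dagger}\cE_\nu+2\,\delta M^\dagger\cE\big)\,.
\end{equation}
The second expression follows from \eqref{Qaction} and \eqref{Qsq}.

At fixed $\cB$ and $U$, an integration by parts shows that $\Theta=\delta I$ with
\begin{equation}
I=-\int d^dx\,\tr\Big(\tfrac14\cF^{\mu\nu\dagger}\cF_{\mu\nu}+(D^\mu M)^\dagger D_\mu M+M^\dagger UM\Big)\,.
\end{equation}
Since $\cE_\nu$ is anti-hermitian, the variations of $\cA$ and $M$ test every component of \eqref{master}. The critical points of $I$ are exactly the nilpotent operators.

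On the Proca family \eqref{procadata}, $\cB$ and $U$ vary with $A$ while $\delta M=0$. By \eqref{proca}, $\Theta$ is again exact. Integrating it along $Q_\lambda=Q(\lambda A)$, for decaying fields, gives
\begin{equation}\label{procaaction}
\begin{aligned}
I[Q]&=\operatorname{Re}\int_0^1d\lambda\sum_e\big\langle\partial_\lambda Q_\lambda\,\beta e\,\big|\,Q_\lambda^2\,\beta e\big\rangle\\
&=-\int d^dx\,\tr\Big(\tfrac14F^{\mu\nu\dagger}F_{\mu\nu}+\tfrac12m^2A^{\mu\dagger}A_\mu\Big)\,.
\end{aligned}
\end{equation}
This is the non-Abelian Proca action. Because $W$ is faithful, \emph{its critical points are exactly the nilpotent operators of the family.}

The integral over $\lambda$ is needed. If $I_r$ denotes the part of \eqref{procaaction} of order $r$ in $A$, the cubic expression $\operatorname{Re}\sum_e\langle Q\beta e|Q^2\beta e\rangle$ equals $2I_2+3I_3+4I_4$. It is proportional to the action only for Abelian fields.

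\section{Conclusions}
\label{sec:conclusions}

Non-Abelian massive backgrounds are compatible with BRST invariance of the $\mathcal{N}=2$ worldline. Once the internal fermions have their own connection, nilpotency reduces to the two matrix equations \eqref{master}. These contain the Abelian result of \cite{CS}, the non-Abelian Proca equation, and the equations of every gauged sigma model with an invariant potential. Conversely, within the class \eqref{class}, closure of the vertex operators of physical states leaves no other theories.

These statements concern classical spacetime equations, and do not affect the known high-energy problems of massive Yang-Mills theory without a Higgs field. The uniqueness proof assumes a Hamiltonian of the form \eqref{H1}. First order terms mixing $a_\mu$ and $\chi$ would be needed for dynamical gauge kinetic functions. The actions of section \ref{sec:action} are defined on families in which \eqref{XY} has already been imposed, rather than on the whole operator algebra.

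We have not included spacetime fermions, so the question about Yukawa couplings raised in \cite{CS} remains open. It would also be interesting to see whether a separate connection for the St\"uckelberg states lifts the restriction to Ricci-flat backgrounds found for the massive $\mathcal{N}=4$ particle \cite{Fecit}.

\begin{thebibliography}{99}

\bibitem{Brink} L.~Brink, P.~Di Vecchia and P.~Howe, \emph{A Lagrangian formulation of the classical and quantum dynamics of spinning particles}, Nucl.\ Phys.\ B {\bf 118} (1977) 76.

\bibitem{Gershun} V.~D.~Gershun and V.~I.~Tkach, \emph{Classical and quantum dynamics of particles with arbitrary spin}, JETP Lett.\ {\bf 29} (1979) 288.

\bibitem{DHS} P.~Dai, Y.-t.~Huang and W.~Siegel, \emph{Worldgraph approach to Yang-Mills amplitudes from N=2 spinning particle}, JHEP {\bf 10} (2008) 027, arXiv:0807.0391.

\bibitem{BMS1} R.~Bonezzi, A.~Meyer and I.~Sachs, \emph{Einstein gravity from the $\mathcal{N}=4$ spinning particle}, JHEP {\bf 10} (2018) 025, arXiv:1807.07989.

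\bibitem{BMS2} R.~Bonezzi, A.~Meyer and I.~Sachs, \emph{A worldline theory for supergravity}, arXiv:2004.06129.

\bibitem{GMS} M.~Grigoriev, A.~Meyer and I.~Sachs, \emph{A toy model for background independent string field theory}, arXiv:2106.07966.

\bibitem{Bonezzi} R.~Bonezzi, \emph{Yang-Mills theory from the worldline}, arXiv:2406.19045.

\bibitem{CremoniniSachs} C.~A.~Cremonini and I.~Sachs, \emph{Yang-Mills theory and the $\mathcal{N}=2$ spinning path integral}, arXiv:2509.14792.

\bibitem{BBG} F.~Bastianelli, P.~Benincasa and S.~Giombi, \emph{Worldline approach to vector and antisymmetric tensor fields II}, arXiv:hep-th/0510010.

\bibitem{CS} M.~Carosi and I.~Sachs, \emph{Proca theory from the spinning worldline}, arXiv:2110.10573.

\bibitem{Fecit} F.~Fecit, \emph{Massive gravity from a first-quantized perspective}, arXiv:2312.15428.

\bibitem{BFM} F.~Bastianelli, F.~Fecit and A.~Miccich\`e, \emph{Pair production of massive charged vector bosons from the worldline}, arXiv:2507.15943.

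\bibitem{GSS} A.~R.~Gover, P.~Somberg and V.~Sou\v{c}ek, \emph{Yang-Mills detour complexes and conformal geometry}, Commun.\ Math.\ Phys.\ {\bf 278} (2008) 307.

\bibitem{Strassler} M.~J.~Strassler, \emph{Field theory without Feynman diagrams: one-loop effective actions}, Nucl.\ Phys.\ B {\bf 385} (1992) 145, arXiv:hep-ph/9205205.

\bibitem{AJM} R.~Alonso, E.~E.~Jenkins and A.~V.~Manohar, \emph{Geometry of the scalar sector}, arXiv:1605.03602.

\bibitem{LS} C.~H.~Llewellyn Smith, \emph{High energy behaviour and gauge symmetry}, Phys.\ Lett.\ B {\bf 46} (1973) 233.

\bibitem{CLT} J.~M.~Cornwall, D.~N.~Levin and G.~Tiktopoulos, \emph{Derivation of gauge invariance from high-energy unitarity bounds on the S matrix}, Phys.\ Rev.\ D {\bf 10} (1974) 1145.

\bibitem{BBHJLR} G.~Barnich, N.~Boulanger, M.~Henneaux, B.~Julia, V.~Lekeu and A.~Ranjbar, \emph{Deformations of vector-scalar models}, arXiv:1712.08126.

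\bibitem{KG} T.~Kunimasa and T.~Goto, \emph{Generalization of the Stueckelberg formalism to the massive Yang-Mills field}, Prog.\ Theor.\ Phys.\ {\bf 37} (1967) 452.

\bibitem{Olver} P.~J.~Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer (1993), section 5.4.

\end{thebibliography}

\end{document}
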